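\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\a{{\mathbf{a}}}
\def\CP{{\mathbf{P}}}
\def\RP{{\mathbf{RP}}}
\def\Pol{{\mathcal{P}}}
\def\card{{\mathrm{card}\,}}
\def\sign{{\mathrm{sign}\,}}
\newcommand{\head}[1]{\par\vspace{.2in}\noindent{\bf #1}\par\nopagebreak\vspace{.1in}}
\newcommand{\state}[2]{\par\vspace{.1in}\noindent{\bf #1} {\em #2}\par\vspace{.1in}}
\newcommand{\done}{\hfill$\Box$\par\vspace{.1in}}

\title{Overlapping secants and real Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\head{1. Introduction}

We determine how far finite sets of real points on the rational normal curve
may interlace, if all subspaces of codimension $2$ that meet their spans
non-transversally are to be real. The condition that we find is always
sufficient, and it is necessary unless one of the sets contains a fixed
proportion of all the points.

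Let $E(z)=(1:z:\ldots:z^d)$ be the rational normal curve in $\CP^d$. Let
$A_1,\ldots,A_q$ be pairwise disjoint subsets of the circle $\RP^1$, with
$\card A_j=a_j+1$ and
\begin{equation}\label{sum}
1\leq a_j\leq d-1,\qquad \sum_{j=1}^q a_j=2d-2.
\end{equation}
We write $A$ for their union and $W_j$ for the span of $E(A_j)$.

\state{Problem 1.}{Find all subspaces $X\subset\CP^d$ of codimension $2$ such that
$\dim X\cap W_j\geq a_j-1$ for $1\leq j\leq q$.}

The solutions form an intersection of $q$ Schubert varieties. When this
intersection is transversal, the number of solutions is the Kostka number
$K_\a$ of shape $2\times(d-1)$ and content $\a=(a_1,\ldots,a_q)$, by Pieri's
formula \cite[Ch.~I, sect.~5]{gh}.

The collection $\{A_j\}$ is {\em separated} if its sets lie in pairwise
disjoint arcs. Eremenko, Gabrielov, Shapiro and Vainshtein \cite{egsv} proved
that for a separated collection all solutions are real, and that generically
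there are $K_\a$ of them. When each $A_j$ shrinks to a point, this becomes the
B. and M. Shapiro conjecture, proved in \cite{eg} for codimension $2$ and in
\cite{mtv} in general. The Secant Conjecture \cite{sec} extends the theorem of
\cite{egsv} to all Grassmannians, and Karp and Purbhoo \cite{kp} proved it,
with transversality, for Schubert divisors. These statements keep the
separation hypothesis.

Less is known when the arcs overlap. Garc\'\i a-Puente et al.\ \cite{sec}
studied this situation by computer, and analyzed the problem of four secant
lines in $\CP^3$. Azar and Gabrielov \cite{ag} found lower bounds for the
number of real solutions when one $W_j$ is a secant line and the others are
tangent lines.

To state our results, choose for each $j$ a closed arc $I_j\neq\RP^1$ which
contains $A_j$ and has its ends in $A_j$. The components of
$I_j\backslash A_j$ will be called {\em links}. They are open arcs, and there
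are $2d-2$ of them in all. We say that the collection is {\em chained} if the
$I_j$ can be chosen so that
\vspace{.1in}

\noindent (i) no link contains another one,

\noindent (ii) no point belongs to three links,

\noindent (iii) the links do not cover the circle.
\vspace{.1in}

\noindent
Cut the circle at a point which belongs to no link, and number the links
$J_i=(l_i,r_i)$ from left to right. Then (i) and (ii) say that
\begin{equation}\label{chain}
l_i<l_{i+1},\qquad r_i<r_{i+1},\qquad r_i\leq l_{i+2}.
\end{equation}
A separated collection satisfies the stronger inequalities $r_i\leq l_{i+1}$.

Going around the circle and recording the index $j$ for each point of $A_j$, we
obtain a cyclic word, the {\em word} of the collection. Whether a collection is
chained depends only on its word. Our main results are

\state{Theorem 1}{For every chained collection, Problem~$1$ has exactly $K_\a$
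solutions. All of them are real, and the intersection is transversal.}

\state{Theorem 2}{There is an absolute constant $C$ with the following
property. If $d\geq C\max a_j$ and a collection is not chained, then
Problem~$1$ has a non-real solution for a non-empty open set of collections
with the same word.}

Thus for $d\geq C\max a_j$ a word forces all solutions to be real if and only
if it is chained. We comment on several special cases.
\vspace{.1in}

\noindent
1. Let all $a_j=1$, so that the $W_j$ are lines. Theorem~1 applies to any
$2d-2$ intervals of the real line, with distinct ends, of which no two are
nested and no three have a common point. Each interval may overlap both of its
neighbors. For large $d$, these are the only arrangements on the circle that
force reality.
\vspace{.1in}

\noindent
2. Larger sets may alternate along long stretches. For example, the word
$121213234344$ is chained.
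\vspace{.1in}

\noindent
3. For separated collections, Theorem~1 removes the genericity assumption from
the count in \cite{egsv}. When all $a_j=1$, this is contained in \cite{kp}.
\vspace{.1in}

\noindent
4. The range in Theorem~2 is best possible up to the value of $C$. For every
$a\geq1$, Theorem~3 below gives a word with $\max a_j=a$ and $d=3a+2$ which is
not chained, and for which all solutions are generically real. We do not
determine the best $C$, nor all such exceptional words with $d<C\max a_j$.

\head{2. Rational functions}

We use the translation of Problem~1 given in \cite{egsv}. Let $\Pol_d$ be the
space of polynomials of degree at most $d$. The linear forms that vanish on
$X$, composed with $E$, make a {\em pencil}, that is a two-dimensional subspace
$V\subset\Pol_d$. The subspace $X$ is real if and only if $V$ has a real basis.
We write a basis of $V$ as a vector $v=(p_1,p_2)$, and put $f=p_1/p_2$.

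The common zeros of $p_1$ and $p_2$ are the {\em base points} of $V$, where
$\infty$ counts with multiplicity $d-\max\deg p_k$. If there are $s$ base
points, counting multiplicity, then $\deg f=d-s$. The problem is invariant
under real fractional-linear changes of $z$, and we always assume that
$\infty\notin A$. It takes the following form.

\state{Problem $\mathbf{1'}$.}{Find all pencils such that, for each $j$, the
vectors $v(x)$, $x\in A_j$, span a space of dimension at most $1$.}

So $f$ has to be constant on what remains of $A_j$ after the base points are
removed. For the purposes of induction we drop the bound $a_j\leq d-1$ from
(\ref{sum}); when it fails, there are no solutions and $K_\a=0$. Sets with one
point impose no condition and are discarded. For $d=1$ the collection is empty,
there is one solution, and $K_\a=1$.

Two standard facts of intersection theory \cite{ful} will be used. First, an
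isolated point of an intersection of Schubert varieties whose codimensions add
up to $2d-2$ persists when the varieties are moved slightly: there are isolated
intersection points near it. Second, $2d-2$ linear equations in the Pl\"ucker
coordinates of $V$ have at most $K_{(1,\ldots,1)}$ isolated solutions, this
number being the degree of the Grassmannian.

We call a collection {\em generic} if it has finitely many solutions and none
of them has a base point. As the Grassmannian is projective, this is a Zariski
open condition on the points of $A$. We will see at the end of Section~3 that
separated collections are generic. Hence generic collections are dense among
those with any given word.

Here is a second source of reality, which accounts for the restriction on $d$
in Theorem~2. For four lines in $\CP^3$ it was found, by a different argument,
in \cite[sect.~4]{sec}.

\state{Theorem 3}{Let $q\geq3$. Suppose that the arcs $I_1,\ldots,I_{q-3}$ are
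pairwise disjoint, and that each of their links contains an odd number of
points of $A$. If the collection is generic, then all solutions are real.}

{\em Proof.} Place $\infty$ outside these arcs, and put
$Q(z)=\prod_{x\in A}(z-x)$, so that $\deg Q=2d-2+q$. Given a solution, write
$v(x)=m_xu_j$ for $x\in A_j$, where $u_j$ is a column vector and $m_x\neq0$.
Let $M$ be a real polynomial of degree at most $q-4$. The residue theorem gives
$\sum_x M(x)v(x)v(x)^*/Q'(x)=0$, that is
$$\sum_{j=1}^q c_j(M)\,u_ju_j^*=0,\qquad\mbox{where}\quad
c_j(M)=\sum_{x\in A_j}\frac{|m_x|^2M(x)}{Q'(x)}.$$
For $j\leq q-3$ the sign of $Q'$ is constant on $A_j$, so $c_j(M)=0$ implies
that $M$ has a zero in $I_j$. Therefore the map $M\mapsto(c_j(M))$ is
injective. We obtain $q-3$ independent real relations between the matrices
$u_ju_j^*$, so they do not span the four-dimensional space of Hermitian
matrices. Thus some non-zero Hermitian form vanishes on all $u_j$.

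As $f$ is not constant on $A$, this form is indefinite, and after a change of
basis in $V$ we may take all $u_j$ real. Let $\bar v$ be obtained from $v$ by
conjugating the coefficients. Then $v+t\bar v$ is a solution for all small $t$.
There are finitely many solutions, so $v+t\bar v$ is a basis of $V$, and $V$ is
real. \done

For example, take the word $123123\ldots123$ of length $3a+3$, and replace
$3a+2$ of its terms $x$ by $yxy$, with a new letter $y$ each time. Then
$d=3a+2$, and Theorem~3 applies. This word is not chained: there are more than
two terms between any two consecutive $1$'s, while by (\ref{chain}) a link of a
chained collection contains at most two points of $A$.

\head{3. Proof of Theorem 1}

We count the real solutions with signs, chosen so that the total is a
topological degree and equals the number of complex solutions. Levinson and
Purbhoo \cite{lp} used this strategy for osculating flags. Our signs involve an
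additional factor which accounts for the overlaps.

We begin with a substitute for Rolle's theorem. As in \cite{eg}, we use the
partition of the sphere by the preimage of the real line.

\state{Lemma 1}{Let $f$ be a real rational function of degree $e\geq1$ which is
constant on each set of a chained collection with $m$ links. Then $m\leq2e-2$.
The inequality is strict if $f$ has a critical point on $\RP^1$ which belongs
to no link.}

{\em Proof.} Cut the circle as in (\ref{chain}), and write $f=\tan\theta$ with
$\theta$ continuous on the resulting segment. Then $\theta(r_i)-\theta(l_i)$ is
an integer multiple of $\pi$. A {\em turn} is a closed interval, with no
critical points in its interior, on which $\theta$ changes by exactly $\pi$. A
link is {\em heavy} if its closure contains a turn, and {\em light} otherwise.

Let $c$ be the number of critical points in the links, and $c^+$ their number
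in the upper half-plane $H$, both counting multiplicity. We have
$c+2c^+\leq2e-2$, with strict inequality under the additional assumption. So it
is enough to show that there are at most $2c^+$ heavy links and at most $c$
light ones.

Links whose indices have the same parity are disjoint. Fix a parity, and choose
a turn for each heavy link of this parity. These turns do not cover the circle.
Otherwise the links would follow one another with common ends, and some $I_j$
would be the whole circle. Let $\Omega$ be a component of
$H\backslash f^{-1}(\RP^1)$. It is mapped properly onto a half-plane, with some
degree $n$, and it contains at least $n-1$ critical points by the
Riemann--Hurwitz formula. Each turn borders exactly one such component. If
$\Omega$ borders $t$ of the chosen turns, then $\partial\Omega$ also contains
an arc outside them. Almost every value taken on this arc is also taken in the
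interior of each of the $t$ turns. Nearby values in the half-plane then have at
least $t+1$ preimages in $\Omega$, so $t\leq n-1$. Summing over $\Omega$, we
see that there are at most $c^+$ heavy links of each parity.

On each interval into which the critical points divide a light link, $\theta$
changes by less than $\pi$. In particular, a light link contains a critical
point. Divide the light links into maximal runs $J_s,\ldots,J_t$ in which
consecutive links share a critical point. Different runs share no critical
points. If there are more than $c$ light links, then some run has more links
than critical points. In this run $t>s$, each $J_i\cap J_{i+1}$ contains one
simple critical point $z_i$, and there are no other critical points. Put
$$\alpha_i=|\theta(z_i)-\theta(l_{i+1})|,\qquad
\beta_i=|\theta(r_i)-\theta(z_i)|,\qquad s\leq i<t.$$
We claim that $\alpha_i<\beta_i$. The variations of $\theta$ on the two pieces
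of $J_s$ are less than $\pi$, so they are equal. Thus
$\beta_s=|\theta(z_s)-\theta(l_s)|>\alpha_s$. For $s<i<t$, the variations on
the three pieces of $J_i$ are $\alpha_{i-1},\gamma,\beta_i$, where
$\gamma\geq\beta_{i-1}+\alpha_i$ because $r_{i-1}\leq l_{i+1}$. The number
$\alpha_{i-1}-\gamma+\beta_i$ is a multiple of $\pi$ and exceeds $-\pi$, so it
is non-negative. By induction,
$$\beta_i\geq\gamma-\alpha_{i-1}\geq\alpha_i+\beta_{i-1}-\alpha_{i-1}>\alpha_i,$$
as claimed. But the variations on the two pieces of $J_t$ are also equal, which
gives $\alpha_{t-1}=|\theta(r_t)-\theta(z_{t-1})|>\beta_{t-1}$, a
contradiction. \done

\state{Lemma 2}{Let $V$ be a solution of Problem~$1'$ such that $\infty$ is not
a base point, and each $A_j$ has a point $x_j$ which is not a base point. Then
near $(\{A_j\},V)$ the pairs consisting of a complex collection and a solution
for it form a manifold of dimension $\card A$. Its projection to the space of
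collections has invertible differential at this point if and only if the
intersection is transversal at $V$.}

{\em Proof.} Choose a basis with $p_2(x_j)\neq0$ for all $j$. The problem
becomes
$$p_1(x)-w_jp_2(x)=0,\qquad x\in A_j.$$
The equation for $x_j$ determines $w_j$, and the other $a_j$ equations are then
local equations of the $j$-th Schubert variety, which is smooth at $V$. So it
suffices to prove that the differentials of the left hand sides, with respect
to $p_1,p_2,w_j$ and the points $x$, are independent.

Consider a linear relation between them, with coefficients $c_x$. Write
$v=h\cdot(u_1,u_2)$ with $u_1,u_2$ coprime, and let $e=\deg f$. Varying $x$
shows that if $c_x\neq0$, then $x$ is a base point or a critical point of $f$.
Varying $v$ by $h\cdot(T_1,T_2)$, where $T_k\in\Pol_e$, gives
$$\sum_{h(x)\neq0}c_x\frac{h(x)}{u_2(x)}\,(T_1u_2-T_2u_1)(x)=0.$$
Here $T_1u_2-T_2u_1$ is an arbitrary element of $\Pol_{2e}$, and at most $2e-2$
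of the coefficients are non-zero. So they all vanish. The relation now involves
only the base points, of which there are fewer than $d$, and varying $p_1$
shows that it is trivial. \done

From now on $N=2d-2$.

\state{Lemma 3}{Let $A_i=\{l_i,r_i\}$, $1\leq i\leq N$, be disjoint pairs of
real numbers which satisfy $(\ref{chain})$. After an arbitrarily small
perturbation of these numbers, there are at least $K_{(1,\ldots,1)}$ real
solutions at which the intersection is transversal.}

{\em Proof.} A {\em strict chain} is a sequence of $N$ intervals
$J_i=(l_i,r_i)$ of the real line which satisfies (\ref{chain}) with
$r_i<l_{i+2}$. Its {\em type} $\tau$ is the sequence
$\tau_i=\sign(l_{i+1}-r_i)\in\{-1,0,1\}$. The ends of a maximal run of
intervals with $r_i=l_{i+1}$ form one set $A_j$. In this way a strict chain
defines a chained collection, whose vector $\a=\a(\tau)$ depends only on the
type. The chains of type $\tau$ form a convex open set $C_\tau$ in the space of
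real collections with this vector. In Part~A we define a signed count
$\nu(\tau)$ of real solutions, and in Part~B we show that
$\nu(\tau)=K_{\a(\tau)}$. The lemma is the case that no $\tau_i$ is zero.
\vspace{.1in}

\noindent
{\em Part A.} Let $V$ be a real solution for a strict chain, with $s$ base
points. Removing a point of $A$ either deletes one link, or replaces two links
with $r_i=l_{i+1}$ by $(l_i,r_{i+1})$. Both operations preserve the
inequalities of a strict chain. So Lemma~1 gives $N-s\leq2(d-s)-2$, that is
$s=0$. By the same lemma, $\infty$ is not a critical point. Hence $V$ has a
unique basis of the form
\begin{equation}\label{norm}
v=(zp_2+p_0,\;p_2),\qquad p_2=z^{d-1}+\ldots,\qquad \deg p_0\leq d-2.
\end{equation}
Let $U\cong\mathbf{R}^N$ be the space of real vectors (\ref{norm}), and $U_0$
its open subset where $p_0$ and $p_2$ are coprime. The real solutions are
exactly the solutions in $U_0$ of the system
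\begin{equation}\label{F}
F_i(v):=\det\big(v(r_i),v(l_i)\big)=0,\qquad 1\leq i\leq N.
\end{equation}
For each of them $v(r_i)=\rho_iv(l_i)$, with real $\rho_i\neq0$.

The map $\delta v\mapsto R=\det(\delta v,v)=p_2\,\delta p_0-p_0\,\delta p_2$
identifies each tangent space of $U_0$ with the space of real polynomials of
degree less than $N$. We orient $U_0$ by the basis $1,z,\ldots,z^{N-1}$. At a
solution,
$$\delta F_i=\rho_i^{-1}\lambda_i(R),\qquad\mbox{where}\quad
\lambda_i(R)=R(r_i)-\rho_i^2R(l_i).$$
So the Jacobian of $F=(F_i)$ is $D/(\rho_1\cdots\rho_N)$, where
$D=\det\big(\lambda_i(z^{k-1})\big)_{i,k=1}^N$, and transversality means that
$D\neq0$.

Call a chain {\em regular} if $D\neq0$ for all its real solutions. Regular
chains form a dense open subset of $C_\tau$, by Lemma~2, Sard's theorem and
compactness of the real Grassmannian. For a regular chain put
$$\nu=\sum_v\varepsilon(v),\qquad
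\varepsilon(v)=(-1)^{d-1}\sign(D\,\rho_2\rho_4\cdots\rho_N),$$
the sum being over the real solutions. The real solutions over a compact path
in $C_\tau$ form a compact set, and they stay in $U_0$. This set splits into
two compact parts according to the sign of $\rho_1\rho_3\cdots\rho_{N-1}$. The
Brouwer degree of $F$ around each part is constant along the path, and $\nu$ is
the difference of these two degrees, up to a fixed sign. Thus $\nu=\nu(\tau)$
depends only on the type.
\vspace{.1in}

\noindent
{\em Part B.} We use induction on $d$ and on the number of non-zero $\tau_i$.
For $d=1$ we have $\nu=1$. If $d\geq2$ and all $\tau_i=0$, there is a single
set of $2d-1$ points, and $\nu=K_\a=0$.

Suppose that $\tau_i\neq0$, and let $\tau'$ be obtained by replacing $\tau_i$
by $0$. Take a chain $\Gamma'$ of type $\tau'$, and put $b=r_i=l_{i+1}$.
Deleting $J_i$ and $J_{i+1}$ gives a strict chain $\Gamma''$ for the degree
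$d-1$, whose type $\tau''$ is determined by $\tau'$ and $i$. The map
$\Gamma'\mapsto\Gamma''$ is open, so we may assume that both chains are
regular. Let $\Gamma_t$ be obtained from $\Gamma'$ by moving $l_{i+1}$ to
$b+t$, where $t$ is small and has the sign $\tau_i$. We will show that
$\Gamma_t$ is regular and that
\begin{equation}\label{rec}
\nu(\tau)=\nu(\tau')+\nu(\tau'').
\end{equation}
This is enough, because
$K_{(a,a',\ldots)}=K_{(a+a',\ldots)}+K_{(a-1,a'-1,\ldots)}$. Indeed, $K_\a$ is
the multiplicity of the trivial representation of $SL_2$ in the tensor product
of the symmetric powers $S^{a_j}$ of $\mathbf{C}^2$, and
$S^a\otimes S^{a'}=S^{a+a'}\oplus(S^{a-1}\otimes S^{a'-1})$.

Consider a limit of real solutions for $\Gamma_t$ as $t\to0$. If $b$ is not its
base point, it is a solution for $\Gamma'$. By the implicit function theorem,
each real solution for $\Gamma'$ is the limit of exactly one solution for
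$\Gamma_t$, which is real and has the same $\varepsilon$. These solutions
contribute $\nu(\tau')$.

Otherwise the limit is $v=(z-b)u$, where $u$ is a real solution for $\Gamma''$,
normalized as in (\ref{norm}). Then $v\in U$. Fix any such $u$. If
$l_i\leq x\leq b\leq y\leq r_{i+1}$ and $x<y$, then adding the link $(x,y)$ to
$\Gamma''$ gives a chained collection with $N-1$ links. So
$\det(u(x),u(y))\neq0$, by Lemma~1 in degree $d-1$. These pairs $(x,y)$ form a
connected set, so the determinant has constant sign. By Cramer's rule,
\begin{equation}\label{cone}
u(b)=\alpha u(l_i)+\beta u(r_{i+1}),\qquad\alpha>0,\quad\beta>0,
\end{equation}
where $u(l_i)$ and $u(r_{i+1})$ are independent.

Linearize the system (\ref{F}) at $t=0$ and $v=(z-b)u$. By this independence,
the equations with indices $i$ and $i+1$ give $\delta v(b)=0$, that is
$\delta v=(z-b)\delta u$. The other equations then give $\delta u=0$, since
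$\Gamma''$ is regular. Hence (\ref{F}) has a unique solution $v_t$ near $v$,
and it is real. Its only possible base point is near $b$, where no two links of
$\Gamma_t$ have a common end. So $v_t$ solves Problem~$1'$ for $\Gamma_t$, and
it belongs to $U_0$ by Part~A. It remains to find $\varepsilon(v_t)$.

We have
$$\rho_{i+1}^{-1}v_t(r_{i+1})-\rho_iv_t(l_i)=v_t(b+t)-v_t(b)=t\,u(b)+O(t^2).$$
The vectors $v_t(r_{i+1})$ and $-v_t(l_i)$ tend to positive multiples of
$u(r_{i+1})$ and $u(l_i)$. By (\ref{cone}), both $\rho_i/t$ and
$\rho_{i+1}^{-1}/t$ have finite positive limits. For the other indices,
$$\rho_k\to\rho_k''\,(r_k-b)/(l_k-b),$$
where double primes refer to $u$. The last ratio is positive, because
$b\notin[l_k,r_k]$. Deleting two consecutive links preserves the parities of
the other indices. So the sign of $\rho_2\rho_4\cdots\rho_N$ is $\sign t$ times
the corresponding sign for $u$.

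Next, $\lambda_i(R)=R(b)+O(t^2)$ and
$-\rho_{i+1}^{-2}\lambda_{i+1}(R)=R(b)+tR'(b)+O(t^2)$. We compute $D$ in the
basis $1,\;z-b,\;(z-b)^2z^k$, which differs from the standard one by a
unitriangular matrix. Moving the rows $i$ and $i+1$ to the top is an even
permutation, and for the other rows
$\lambda_k\big((z-b)^2S\big)\to(r_k-b)^2\lambda_k''(S)$. Therefore
$$D=-t\rho_{i+1}^2\Big(D''\prod_{k\neq i,i+1}(r_k-b)^2+o(1)\Big).$$
Thus $D\neq0$ and $\varepsilon(v_t)=\varepsilon(u)$, whatever the sign of $t$.
This proves (\ref{rec}) and the lemma. \done

For a chained collection which is not a strict chain, solutions may have base
points. It is convenient to consider the system (\ref{F}) on the whole complex
Grassmannian. Every solution of Problem~$1'$ satisfies this system, and the
converse holds for pencils without base points.

\state{Lemma 4}{For the links of any chained collection, the system $(\ref{F})$
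has finitely many solutions $V$, and they are real. Each base point of a
solution is a common end of two links.}

{\em Proof.} We use induction on $d$, the case $d=1$ being trivial. Any subset
of the links is the set of links of a chained collection, obtained by splitting
the sets $A_j$. So a pencil in $\Pol_e$ without base points, where $e<d$,
satisfies at most $2e-2$ of the equations (\ref{F}). Indeed, if it satisfied
more, it would be real by the induction hypothesis, contrary to Lemma~1.

Let $V$ be a solution with $s\geq1$ base points. After they are removed, the
pencil still satisfies the equations of all links which have no end at a base
point. There are at least $N-2s=2(d-s)-2$ such links, so there are exactly this
many. Therefore each base point is simple and is a common end of two links. By
the induction hypothesis, there are finitely many such $V$.

The other solutions belong to the projective variety $Z$ of solutions of
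Problem~$1'$. Let $x_j$ be an end of $I_j$. We have just seen that it is never
a base point. So on $Z$ we have $v(x)=m_xv(x_j)$ for $x\in A_j$, where the
$m_x$ are regular functions on $Z$. They are constant on each connected
component. Thus all pencils of a component lie in one linear space
$$L=\{p\in\Pol_d:\;p(x)=m_xp(x_j)\ \mbox{ for all $j$ and all $x\in A_j$}\}.$$
Every pencil in $L$ is a solution. If $\dim L\geq3$, one of them has a base
point outside $A$, which is impossible. So each component is a point, and the
system has finitely many solutions.

Suppose that one of them is not real. Shrink all links slightly, so that their
ends become distinct and their closures miss a point, which we send to
$\infty$. After a further small perturbation, Lemma~3 gives $K_{(1,\ldots,1)}$
isolated real solutions. An isolated non-real solution persists as well, and
this is more than the degree of the Grassmannian allows. \done

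{\em Proof of Theorem 1.} By Lemma~4, the solutions are real and finite in
number, and it remains to prove transversality. The principle that reality
implies transversality is due to Eremenko and Gabrielov, see
\cite[Ch.~13]{sot} and, for a general version, \cite{ks}. We include a short
proof.

By Lemma~4, the hypotheses of Lemma~2 hold for every solution. Let $\Phi$ be
the projection from Lemma~2, written in local coordinates $\zeta=(\zeta_k)$ and
$y$ which are centered at the given point and its image, and are defined over
the reals. The point $0$ is isolated in its fiber, so $\Phi$ is a finite
branched covering near $0$. The function
$$T(y)=\sum_{\Phi(\zeta)=y}\;\sum_k\zeta_k^2,$$
where preimages are counted with multiplicity, is holomorphic. Nearby real
collections are chained, so all preimages of a real $y$ are real. Thus
$T(y)\geq0$ for real $y$. As $T(0)=0$, it follows that $T(y)=O(|y|^2)$. For
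real $\zeta$ we get $|\zeta|^2\leq T(\Phi(\zeta))=O(|\Phi(\zeta)|^2)$, so the
differential of $\Phi$ is invertible. Hence the intersection is transversal,
and it has $K_\a$ points. \done

In a suitable coordinate, a separated collection is a strict chain. So
Theorem~1 and Part~A above show that it is generic, as stated in Section~2.

\head{4. Proof of Theorem 2}

We call a word {\em bad} if there is a non-real solution for a non-empty open
set of collections with this word. The terms of a word will be called
{\em symbols}; each symbol is an occurrence of a {\em letter}. The {\em weight}
of a letter is its multiplicity minus $1$, so the total weight is $2d-2$. Two
moves can be applied to adjacent symbols of different letters.
\vspace{.1in}

\noindent
{\em Fusion:} replace the two symbols by one, and identify their letters
throughout the word. This preserves the total weight.
\vspace{.1in}

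\noindent
{\em Cancellation:} remove the two symbols, and then remove any letter which
occurs only once. This lowers the weight of each of the two letters by $1$, and
removes at most four symbols.

\state{Lemma 5}{If a move transforms a word into a bad one, then the original
word is bad.}

{\em Proof.} Let the two adjacent points collide at a point $b$. The solutions
of the resulting problem are the solutions for the fused collection, together
with the pencils $(z-b)V''$, where $V''\subset\Pol_{d-1}$ is a solution for the
cancelled collection. We can choose the points so that both these collections
are generic and one of them has a non-real solution. This gives an isolated
non-real solution, which persists for all nearby collections, in particular for
those with the original word. \done

Non-real solutions for four secant lines were observed in \cite{sec}. We need
three explicit instances.

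\state{Lemma 6}{The words $12213344$, $12312344$ and $13243142$ are bad.}

{\em Proof.} The wedge product on $\Lambda^2\mathbf{R}^4$ has signature
$(3,3)$. Represent the line $W_i$, where $A_i=\{x,y\}$, by
$\omega_i=E(x)\wedge E(y)/(y-x)$. The product of $\omega_i$ and $\omega_j$ is
$g_{ij}=\prod(x-x')$, taken over $x\in A_i$ and $x'\in A_j$. We have
$$\det(g_{ij})=\alpha^2+\beta^2+\gamma^2-2\alpha\beta-2\beta\gamma-2\gamma\alpha,$$
where $\alpha=g_{12}g_{34}$, $\beta=g_{13}g_{24}$, $\gamma=g_{14}g_{23}$. The
solutions correspond to the isotropic vectors orthogonal to all $\omega_i$. If
the determinant is negative, the orthogonal complement is a definite plane, and
both solutions are non-real.

Take $A_1=\{\pm s\}$, $A_2=\{\pm t\}$, $A_3=\{x,y\}$ and $A_4=-A_3$. Then
$$\alpha=4xy(x+y)^2(s^2-t^2)^2,\quad
\beta=\gamma=(x^2-s^2)(y^2-s^2)(x^2-t^2)(y^2-t^2),$$
and the determinant is $\alpha(\alpha-4\beta)$. It is negative in the following
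cases, where the words are given up to rotation and renaming of letters.
$$\begin{array}{c|c|r|r}
\mbox{word}&(s,t,x,y)&\alpha&\beta\\ \hline
12213344&(1,2,3,4)&21168&7200\\
12312344&(2,5,-1,3)&-21168&-5760\\
13243142&(2,3,1,5)&18000&8064
\end{array}$$
\done

A {\em gap} of $A_j$ is a component of $\RP^1\backslash A_j$. We call a gap
{\em full} if it contains two points of one other set.

\state{Lemma 7}{If a collection is not chained, then one of the following
holds:

\noindent {\rm(a)} some set has two full gaps;

\noindent {\rm(b)} the word has a subsequence $xyzxyz$, with three distinct
letters;

\noindent {\rm(c)} the arcs $I_j$ can be chosen so that the links satisfy
{\rm(i)} and {\rm(ii)}, and cover the circle.}

{\em Proof.} If (a) fails, choose the $I_j$ so that no link is full. Then (i)
holds, and if two links meet, each contains exactly one end of the other. So
three links with a common point give (b). If (b) also fails, then (ii) holds,
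and (iii) must fail. \done

A {\em factor} of a word is a string of consecutive symbols, and $|P|$ is the
length of a factor $P$. We use three composite operations.

To {\em fuse} a factor is to apply fusions inside it until it is a power of one
letter. If it contains $k$ letters, its length drops by $k-1$.

To {\em clear} a factor is to apply cancellations inside it as long as
possible. It becomes a power of one letter, possibly empty.

To {\em erase} a set of letters from a factor is to cancel their symbols, one
at a time, with adjacent symbols of other letters in the factor. If there are
$m$ symbols to erase, this takes at most $m$ moves, and it is possible if the
length of the factor exceeds $5m$.

Below, $c$ denotes various positive absolute constants.

\state{Lemma 8}{Let a word of length $n$ satisfy {\rm(a)} or {\rm(b)}, and let
all multiplicities be at most $\mu$. If $n/\mu$ exceeds an absolute constant,
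the word can be transformed by moves into a word $uP$ with the following
properties. The factors $u$ and $P$ have no common letters, $|P|\geq cn$,
$|u|\leq520\mu$, and all multiplicities are at most $73\mu$. Moreover, either
$u=xyzxyz$, or $u=xu'x$, where $u'$ is non-empty and does not contain $x$.}

{\em Proof.} In case (a), mark the ends of the two full gaps, and two equal
symbols inside each of them. In case (b), mark the six symbols of the
subsequence. There are at most three letters with marked symbols, and we call
them {\em special}. Until the last step of the proof, no marked symbol is
cancelled and no special letter is fused. The marked symbols cut the rest of
the word into at most eight {\em sections}. Let $P$ be the longest one, so that
$|P|\geq n/9$.

Call a symbol of $P$ {\em safe} if its letter occurs at least twice in $P$.
Safe symbols survive all moves made outside $P$. We first arrange that there
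are at least $cn$ safe symbols.

Suppose that there are fewer than $n/18$ of them. Then at least $n/18$ letters
occur exactly once in $P$. At least $n/36-3$ of these are not special and have
multiplicity at most $36$. Each of them occurs in another section, so $cn$ of
them occur in one section $Q\neq P$. Choose one occurrence in $Q$ of each, and
group consecutive chosen symbols into couples. Clear the factor strictly
between the two symbols of each couple. The chosen symbols and their partners
in $P$ survive, and each couple now bounds a factor $xw^kx'$, $k\geq0$.

Discard the couples whose middle letter $w$ is special; there are at most
$3\mu$ of them. Draw an arrow from one couple to another if the middle letter
of the first is a letter of the second. At most one arrow leaves each couple,
so this graph can be colored with three colors. Hence we can keep a third of
the couples, with no arrows between them. Fuse their factors $xw^kx'$. Each new
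letter is made of at most one middle letter and at most $\mu$ couples, so its
multiplicity is at most $73\mu$. The partners in $P$ of the couples that we
kept are now safe, and there are at least $cn$ of them.

Next clear all sections other than $P$. The complement $u$ of $P$ now has at
most ten letters, and $|u|\leq8+7\cdot73\mu\leq520\mu$. Erase these letters
from $P$. This takes $O(\mu)$ moves, so still $|P|\geq cn$. The marked symbols
remain, since each special letter has at least two of them.

We can now trim $u$ to any of its factors, by cancelling its first or last
symbol with the adjacent symbol of $P$. This again takes $O(\mu)$ moves. If $u$
has a factor $xu'x$, where $u'$ contains a repeated letter and does not contain
$x$, we trim $u$ to this factor. Such a factor exists in case (a), because $P$
lies in at most one of the two gaps.

If there is no such factor, we are in case (b). The intervals between
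consecutive occurrences of the letters of $u$ are then not nested, and we
number them from left to right. Three of them have a common point, hence so do
three consecutive ones. The factor spanned by these three contains no other
such interval. Trimming $u$ to it leaves $xyzxyz$. \done

{\em Proof of Theorem 2.} Put $a=\max a_j$. By Lemma~5, it is enough to
transform the word into one of the three words of Lemma~6. We consider the
cases of Lemma~7.

In case (c), number the links cyclically, modulo the even number $N$. The point
$r_i$ can be covered only by $J_{i+1}$, so
$$\ldots\leq l_{i+1}<r_i\leq l_{i+2}<r_{i+1}\leq\ldots.$$
Thus $A$ is the union of the consecutive groups $G_i=\{r_i,l_{i+2}\}$, of one
or two points each. The links of one set $A_j$ form a maximal run
$J_i,J_{i+2},\ldots$ joined by one-point groups. So among any $2a$ consecutive
groups there is a two-point group of each parity.

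For $N\geq8a$ we can therefore select four two-point groups whose parities
alternate around the circle. Fuse all the other two-point groups, one at a
time. The two symbols always have different letters, because the selected
groups already cut the links of each parity in two places. Between consecutive
selected groups there is now an even number of symbols, which belong
alternately to links of odd and of even index. Cancel them in adjacent pairs.
What remains is $13243142$.

In cases (a) and (b), apply Lemma~8 with $\mu=a+1$. This is possible if $C$ is
large, since $n/\mu\geq d/(2a)$. We first show that $P$ can be transformed into
$P'yy$, where $y$ occurs nowhere else, $|P'|\geq|P|/2$, and the multiplicities
are still at most $73\mu$.

Let $P_0$ consist of the last ten symbols of $P$. If their letters are
distinct, choose an earlier occurrence in $P$ of each. Some two consecutive
chosen symbols have at most $|P|/9$ symbols between them. Clear the factor
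between these two, which shortens $P$ by at most $2|P|/9$, and fuse the
resulting factor $xw^kx'$. In either case $P_0$ now has a repeated letter. Fuse
$P_0$, obtaining a power $y^m$ with $m\geq2$. The letter $y$ is made of at most
eleven letters, so it has $O(\mu)$ symbols. Erase it from the part of $P$ that
precedes the last two symbols. For large $n/\mu$, this gives $P'yy$ as
required.

Performing this operation once or twice, and renaming the letters, we obtain
$$123123\,P\,44\qquad\mbox{or}\qquad 1u'1\,P\,3344.$$
Here the letters of $P$ occur nowhere else, their total weight $W$ is at least
$cn$, and each has weight less than $73\mu$. In particular, no letter of $P$
has weight greater than $(W+1)/2$. As long as this condition holds and
$W\geq2$, there are at least two letters in $P$, and we can cancel a symbol of
a heaviest letter with an adjacent symbol of $P$. This lowers $W$ by $2$ and
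preserves the condition. Indeed, another letter of weight at least $W/2$ would
be the only other letter, and its weight would be lowered too. So $W$ can be
reduced to any smaller non-negative integer of the same parity.

The weight of the whole word is even. So in the first word $W$ is even, and
reducing it to $0$ gives $12312344$.

In the second word, let $t+1$ be the weight of $u'$. Then $t\leq520\mu\leq W$,
and $W-t$ is even. Reduce $W$ to $t$ and fuse the factor $1P$, obtaining
$1u'1^{t+1}3344$. Now repeatedly cancel the last symbol of $u'$ with the
adjacent $1$, until $u'$ ends at its first repetition of a letter. At that
moment all other letters of $u'$ have disappeared, so $u'$ consists of two
equal symbols. Each cancellation lowers the weight of $u'$ by $1$, so exactly
$t$ of them are needed. The result is $12213344$. \done

\end{document}
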